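\documentclass[onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Distributed MIMO receiver - A short proof of the achievable rate
and of a matching upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with several antennas and a random Gaussian codebook is
heard over a fading channel by agents that do not know the codebook. The
agents report to a destination over links of finite capacity.
Sanderovich, Shamai and Steinberg bounded the best rate of this system
from below by CEO compression, and from above by the vector entropy power
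inequality. We give short, self-contained proofs of their lower bound and
of an upper bound that coincides with it. The lower bound is obtained by
rejection sampling and Markov's inequality. The upper bound is reduced, by
diagonalizing one matrix, to a calculation with one real Gaussian
variable. It needs no entropy power inequality, Fisher information matrix,
de Bruijn identity or auxiliary random variable. The earlier upper bounds
follow from it, apart from the fast fading terms that involve more agents
than antennas. We show that these terms are incorrect as printed, and we
correct them.
\end{abstract}

\section{Introduction}
This paper concerns a transmitter with $t$ antennas that can reach its
destination only through $r$ agents. Each agent observes one noisy, faded
combination of the transmitted symbols, and has a lossless link of limited
capacity. The transmitter is nomadic: it draws a Gaussian codebook at
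random and discloses it to the destination alone. The model originates in
\cite{SSSK}, where the case of one antenna without fading was solved using
Oohama's method for the Gaussian CEO problem \cite{Oohama}.

The MIMO fading case was treated by Sanderovich, Shamai and Steinberg
\cite{SSS}, whose main result is a pair of bounds. (Statements and
numbering refer to the arXiv version throughout.) The lower bound is the
CEO rate of \cite[Props.~5, 6]{SSS}. Its proof uses strong typicality and
the generalized Markov lemma. The upper bound is
\cite[Lemma~1, Props.~12--14]{SSS}. It rests on the vector entropy power
inequality, and in general it does not meet the lower bound.

For a fixed channel matrix the gap was closed by Estella Aguerri, Zaidi,
Caire and Shamai \cite{EZCS}, building on \cite{EU,ZXYC}. Their converse,
which also appears in source coding form in \cite{UEZ}, is the simplest
earlier one that we know. It has three parts:
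\begin{enumerate}
\item a single-letter outer bound with auxiliary random variables,
following \cite{CW};
\item a lower bound on conditional entropy by the determinant of a Fisher
information matrix, imported from \cite{DCT,EU};
\item an identity, attributed there to de Bruijn, that expresses this
matrix through mean square error matrices.
\end{enumerate}
Thus the optimality of the CEO rate without fading is known. Our
contribution is the proof, which does without these three parts and
handles fading directly.

Our upper bound is based on a reduction to one dimension. For a single
agent, a rotation splits the problem into parallel scalar problems
\cite{TC}. It was observed in \cite{UEZ} that this seems to fail for
several agents, whose matrices cannot be diagonalized simultaneously. We
diagonalize only their weighted sum, separately for each cut, and then
examine one coordinate at a time with all the others revealed. Two
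ingredients are borrowed. Measuring an agent by its mean square error, and
bounding that error by Gaussian maximum entropy, comes from
\cite{EU,ZXYC}. The scalar inequality that remains is a form of the
inequality of Stam \cite{Stam} and Efroimovich (see \cite{ALPC}). We prove
it in a few lines by the change of variables that Cordero-Erausquin
\cite{CE} used for the logarithmic Sobolev inequality; see also
\cite{Rioul}.

Our lower bound keeps the binning and joint decoding of \cite{SSSK,SSS},
but the agents choose their words by rejection sampling, as in channel
simulation \cite{HJMR}. Randomized encoders are a known way around the
Markov lemma \cite{YAG,LA}, and channel simulation has been applied to a
single oblivious relay in \cite{LAL,ZL}. The proof works directly on
continuous alphabets.

Two qualifications should be stated at the outset. First, for fast fading
with $r>t$, the bound printed in \cite[Prop.~12]{SSS} is false, and we
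prove a corrected form. Second, our block fading converse is a statement
about each channel realization, as is the argument in \cite{SSS}. We do
not prove a strong converse.

Section~\ref{sec:setting} fixes the model. Section~\ref{sec:ceo} gives the
achievable rate. Section~\ref{sec:upper} gives the matching upper bound
and deduces the bounds of \cite{SSS}. Section~\ref{sec:example} contains
the counterexample, and Section~\ref{sec:conclusion} concludes. The two
main arguments are in the appendices.

\section{Setting and Model Definition}\label{sec:setting}
Bold letters stand for blocks of $n$ symbols, and ${}^*$ is the conjugate
transpose. Logarithms are to base two. Entropy and differential entropy
are written $\Ent$ and $\ent$. The letter $\cS$ always denotes a subset of
$\{1,\dots,r\}$, and $V_\cS=(V_i)_{i\in\cS}$, $V^r=(V_1,\dots,V_r)$.

At time $k=1,\dots,n$, agent $i$ observes
\begin{equation}
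Y_i(k)=H_i(k)X(k)+N_i(k).
\end{equation}
Here $X(k)\in\mathbb{C}^t$, the row $H_i(k)$ belongs to the $r\times t$
matrix $H(k)$, and the noises are independent $\mathcal{CN}(0,1)$
variables. The message $M$ is uniform on $\lceil2^{nR}\rceil$ values. The
codebook $F$ has independent $\mathcal{CN}(0,Q)$ symbols, where $Q$ is a
fixed covariance with $\mathrm{trace}(Q)\le P$, and $\bs X$ is the
codeword of $M$. The message, codebook, fading and noise are mutually
independent.

Agent $i$ sends a function $V_i$ of $(\bs Y_i,\bs H)$ that takes at most
$2^{nC_i}$ values. The destination estimates $M$ from $(V^r,F,\bs H)$. The
agents and the destination may share an independent random seed. This
gives no advantage, since the seed can be frozen at a value for which the
error probability is at most its average. A rate is \emph{achievable} if
the error probability $P_e$ can be made to vanish as $n\to\infty$.

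In \emph{fast fading}, $\{H(k)\}$ is any stationary ergodic process with
finite second moments, for example Rayleigh fading. We write $H$ for one
sample of it. In \emph{block fading}, a single matrix $H$ is drawn for the
whole block. Given $H=h$, this is the previous model with a constant
process. A sequence of codes is \emph{in outage at $h$} if its error
probability given $H=h$ does not tend to zero.

For $q\in[0,\infty)^r$ and a matrix $h$ with rows $h_i$, let
\begin{equation}\label{eq:L}
L_\cS(q,h)=\log\det\Big(I+\diag(1-2^{-q_i})_{i\in\cS}\,h_\cS Qh_\cS^*\Big)
=\log\det\Big(I_t+\sum_{i\in\cS}(1-2^{-q_i})\,Q^{1/2}h_i^*h_iQ^{1/2}\Big),
\end{equation}
with $L_\emptyset=0$. This function is concave in $q$, because $1-2^{-q}$
is concave and $\log\det$ is concave and monotone. The \emph{CEO rate} is
\begin{equation}\label{eq:R}
R_{CEO}(Q)=\sup_{q(\cdot)}\ \min_{\cS}\Big\{\sum_{i\notin\cS}
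\big[C_i-\E\,q_i(H)\big]+\E\,L_\cS\big(q(H),H\big)\Big\},
\end{equation}
where the supremum is over integrable functions $q_i(H)\ge0$. Its value
for the constant channel $h$ is denoted by $R_{CEO}(Q,h)$.

\section{CEO Based Scheme}\label{sec:ceo}
\subsection{Ergodic Channel}
The first statement holds for any memoryless channel with a stationary
ergodic state, on standard Borel alphabets, with a codebook drawn from
$P_X$. It contains \cite[Prop.~5]{SSS}.

\begin{prop}\label{prop:general}
Let $(H,X,Y^r,U^r)$ have the law
$P_HP_X\prod_iP_{Y_i|X,H}P_{U_i|Y_i,H}$, with every $I(Y_i;U_i|H)$ finite.
Then $R$ is achievable if
\begin{equation}\label{eq:general}
R<\min_\cS\Big\{\sum_{i\notin\cS}\big[C_i-I(Y_i;U_i|X,H)\big]
+I(X;U_\cS|H)\Big\}.
\end{equation}
\end{prop}
The proof is in Appendix~\ref{app:ach}. We now specialize to the Gaussian
channel.

\begin{prop}\label{prop:ach}
Over the fast fading channel, every rate below $R_{CEO}(Q)$ is achievable.
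\end{prop}
\begin{IEEEproof}
Put $b_i=1-2^{-q_i(H)}$ and $U_i=\sqrt{b_i}\,Y_i+\sqrt{1-b_i}\,D_i$, with
independent $D_i\sim\mathcal{CN}(0,1)$. Then $U_i$ is $\sqrt{b_i}H_iX$
plus independent noise of unit variance. Hence
$I(X;U_\cS|H)=\E L_\cS$ and $I(Y_i;U_i|X,H)=\E q_i$. Also
$I(Y_i;U_i|H)=\E q_i+\E L_{\{i\}}$ is finite, so
Proposition~\ref{prop:general} applies.
\end{IEEEproof}
The choice $Q=\frac Pt I_t$ gives \cite[Prop.~6]{SSS}.

\subsection{Block Fading Channel}
The agents and the destination know $h$, so they can use
Proposition~\ref{prop:ach} for the constant channel $h$. Bounded
convergence then gives the following.

\begin{corr}\label{cor:outage}
For every $R$ and $Q$ there is a sequence of codes that is in outage at
$h$ only if $R_{CEO}(Q,h)\le R$. Its average error probability satisfies
$\limsup_nP_e\le\Pr\{R_{CEO}(Q,H)\le R\}$.
\end{corr}

Here and in Corollary~\ref{cor:block} below, the argument is unchanged if
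$Q$ depends on $h$, as it does in the formulas of
\cite[Props.~8, 14]{SSS}.

\section{Upper Bounds}\label{sec:upper}
All the bounds come from the next lemma, which is proved in
Appendix~\ref{app:lem}. It says that arbitrary agents do no better than
the Gaussian test channels of Proposition~\ref{prop:ach}, with parameters
that may vary in time.

\begin{lem}\label{lem:main}
Fix the matrices $h(1),\dots,h(n)$. Let the symbols $X(k)$ be independent
$\mathcal{CN}(0,Q)$, and let each $V_i$ be a function of $\bs Y_i$ with
finitely many values. Then there are numbers $q_i(k)\ge0$ such that
\begin{align}
\sum_{k=1}^nq_i(k)&\le\Ent(V_i|\bs X)&&\text{for every }i,\label{eq:a}\\
I(\bs X;V_\cS)&\le\sum_{k=1}^nL_\cS\big(q(k),h(k)\big)
&&\text{for every }\cS.\label{eq:b}
\end{align}
\end{lem}

\subsection{Upper Bound for Fast Fading Channel}
\begin{prop}\label{prop:conv}
For every code there are functions $q_i(H)\ge0$, with $\E q_i(H)\le C_i$,
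such that
\begin{equation}\label{eq:conv}
(1-P_e)R-\frac1n\le\min_\cS\Big\{\sum_{i\notin\cS}\big[C_i-\E\,q_i(H)\big]
+\E\,L_\cS\big(q(H),H\big)\Big\}.
\end{equation}
Consequently, the supremum of the achievable rates is exactly
$R_{CEO}(Q)$.
\end{prop}
\begin{IEEEproof}
Freeze the seed. The first two steps are those of \cite[Prop.~11]{SSS}.
Fano's inequality gives
\[
(1-P_e)nR-1\le I(M;V^r|F,\bs H)\le I(M,F;V^r|\bs H)=I(\bs X;V^r|\bs H).
\]
The $V_i$ are independent given $(\bs X,\bs H)$, and
$\Ent(V_i)\le nC_i$. So for every $\cS$,
\begin{equation}\label{eq:cut}
I(\bs X;V^r|\bs H)=\Ent(V^r|\bs H)-\sum_{i=1}^r\Ent(V_i|\bs X,\bs H)
\le I(\bs X;V_\cS|\bs H)
+\sum_{i\notin\cS}\big[nC_i-\Ent(V_i|\bs X,\bs H)\big].
\end{equation}
Since the codebook is random, $\bs X$ has independent
$\mathcal{CN}(0,Q)$ symbols and is independent of $\bs H$. Thus
Lemma~\ref{lem:main} applies to each realization of $\bs H$, and yields
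numbers $q_i(k,\bs H)$. Let $\kappa$ be an independent uniform time index,
and set
\[
q_i(h)=\E\big[q_i(\kappa,\bs H)\,\big|\,H(\kappa)=h\big].
\]
The matrix $H(\kappa)$ has the law of $H$. By \eqref{eq:a},
$n\E q_i(H)\le\Ent(V_i|\bs X,\bs H)\le nC_i$. By \eqref{eq:b} and the
concavity of $L_\cS$, $I(\bs X;V_\cS|\bs H)\le n\E L_\cS(q(H),H)$.
Substituting in \eqref{eq:cut} proves \eqref{eq:conv}. The last claim
follows by letting $n\to\infty$ and using Proposition~\ref{prop:ach}.
\end{IEEEproof}

\subsection{Upper Bound for Block Fading Channel}
Proposition~\ref{prop:conv} for a constant process gives the counterpart
of Corollary~\ref{cor:outage}.

\begin{corr}\label{cor:block}
Every sequence of codes of rate $R$ is in outage at every $h$ with
$R_{CEO}(Q,h)<R$. Its outage probability is therefore at least
$\Pr\{R_{CEO}(Q,H)<R\}$.
\end{corr}

\subsection{The Entropy Power Bounds}
We now recover the explicit bounds of \cite{SSS}. For nonempty $\cS$ let
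$m=\min\{t,|\cS|\}$, $\Lambda_\cS=H_\cS QH_\cS^*$ and
$D=\diag(2^{-q_i})_{i\in\cS}$. Let $W_\cS(q)=D\Lambda_\cS$ if $|\cS|\le t$,
and $W_\cS(q)=QH_\cS^*DH_\cS$ otherwise. For a random pair $(q,H)$ with
$q$ integrable, define
\begin{equation}
\Psi_\cS(q)=m\log\Big(2^{\frac1m\E\log\det(I+\Lambda_\cS)}
-2^{\frac1m\E\log\det W_\cS(q)}\Big),
\end{equation}
with $2^{-\infty}=0$ and $\Psi_\emptyset=0$.

\begin{corr}\label{cor:epi}
We have $\E L_\cS(q,H)\le\Psi_\cS(q)$. If $|\cS|\le t$, or if $H$ is
constant, then also $\E L_\cS(q,H)\le\Psi_\cS(\E q)$.
\end{corr}
\begin{IEEEproof}
Take $B=\Lambda_\cS^{1/2}$ if $|\cS|\le t$, and $B=H_\cS Q^{1/2}$
otherwise. The three $m\times m$ matrices in
\[
I+B^*B=\big[I+B^*(I-D)B\big]+B^*DB
\]
are positive semidefinite, with determinants $\det(I+\Lambda_\cS)$,
$2^{L_\cS}$ and $\det W_\cS$. By Minkowski's determinant inequality
\cite{HJ}, $\det^{1/m}$ is superadditive on such matrices. The geometric
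mean $2^{\E\log x}$ is superadditive too, as one sees by applying Jensen's
inequality to $x/(x+y)$ and $y/(x+y)$. These two facts give the first
claim. If $|\cS|\le t$, then
$\log\det W_\cS=\log\det\Lambda_\cS-\sum_{i\in\cS}q_i$, so
$\Psi_\cS(q)=\Psi_\cS(\E q)$. If $H$ is constant, use
$\E L_\cS(q,H)\le L_\cS(\E q,H)$ and apply the first claim to $\E q$.
\end{IEEEproof}

Take $\E$ to be the average over time, and note that $\Psi_\cS$ is
nondecreasing in $q$. Then Lemma~\ref{lem:main} and
Corollary~\ref{cor:epi} give \cite[Lemma~1]{SSS}, whenever $|\cS|\le t$ or
the channel is constant. Take $\E$ to be the average over the fading. Then
Proposition~\ref{prop:conv} shows that every achievable rate satisfies
\begin{equation}\label{eq:epi}
R\le\sup_{q(\cdot):\ \E q_i\le C_i}\ \min_\cS
\Big\{\sum_{i\notin\cS}[C_i-\E q_i]+\Psi_\cS(q)\Big\}.
\end{equation}
For $r\le t$ only the constants $\E q_i$ matter, and this is
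\cite[Prop.~12]{SSS}. For a constant channel, with any $r$ and $t$, it is
the bound on each realization that constitutes \cite[Prop.~14]{SSS}. For
fast fading with $r>t$ it is the corrected form of \cite[Prop.~12]{SSS}:
in the terms with $|\cS|>t$, the parameter $q$ must be allowed to depend
on $H$.

Finally, if $\cS$ is partitioned into sets $\mathcal{Z}_j$, then
$L_\cS\le\sum_jL_{\mathcal{Z}_j}$ by Fischer's determinant inequality
\cite{HJ}. So $\Psi_\cS$ may be replaced in \eqref{eq:epi} by
$\sum_j\Psi_{\mathcal{Z}_j}$. This gives \cite[Prop.~13]{SSS}, with the
same correction.

\subsection{Discussion}
The proof of Proposition~\ref{prop:conv}, including
Appendix~\ref{app:lem}, uses only Fano's inequality, the chain rule,
Gaussian maximum entropy, the Jensen and Cauchy--Schwarz inequalities, the
spectral theorem and one integration by parts. The parameters $q_i(k)$ are
defined before the cut $\cS$ is chosen, which is why one choice serves all
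cuts. The coordinates are chosen afterwards, so they may depend on the
cut. Corollary~\ref{cor:epi} also locates the slack in the entropy power
bounds: it is the slack in two superadditivity inequalities.

\section{An Example with More Agents than Antennas}\label{sec:example}
We show that the correction in \eqref{eq:epi} is necessary. Take $t=1$,
$r=2$ and independent Rayleigh fading. Put $\rho_i=|H_i|^2$,
$\rho=\rho_1+\rho_2$ and $\beta=\E\log\rho$. Let $C_1=C_2=C$, where
$2C=\log P+\beta+1$, and let $P\to\infty$.

\emph{The printed bound.} Keeping two terms of the minimum,
\cite[Prop.~12]{SSS} asserts that
\[
R\le\max_{Q\le P,\ q_1,q_2\ge0}\min\Big\{2C-q_1-q_2,\
\log\Big(2^{\E\log(1+Q\rho)}
-Q\,2^{\E\log(2^{-q_1}\rho_1+2^{-q_2}\rho_2)}\Big)\Big\},
\]
with $q_1,q_2$ constant. If $q_1+q_2\ge2$, the first term is at most
$\log P+\beta-1$. Otherwise, Jensen's inequality with weights
$\rho_i/\rho$ gives
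\[
\E\log(2^{-q_1}\rho_1+2^{-q_2}\rho_2)\ge\beta-\tfrac12(q_1+q_2)>\beta-1 .
\]
Since $2^{\E\log(1+Q\rho)}\sim Q2^\beta$ as $Q\to\infty$, the second term
is then at most $\log P+\beta-1+o(1)$, uniformly in $Q\le P$. So the
printed bound is at most $\log P+\beta-1+o(1)$.

\emph{The achievable rate.} In \eqref{eq:R} take $Q=P$. Give
$q_i=\log(1+e)$ to the agent with the larger gain, and $q_i=0$ to the
other. The term $\cS=\emptyset$ equals
\begin{equation}\label{eq:ex}
\log P+\beta+\log\frac{2}{1+e}.
\end{equation}
As $\rho_1/\rho$ is uniform on $[0,1]$, we have
$\E\log\max_i\rho_i=\beta+\log(2/e)$. Hence the term $\cS=\{1,2\}$, which
is $\E\log(1+\frac{e}{1+e}P\max_i\rho_i)$, is at least \eqref{eq:ex}. By
symmetry, each of the other two terms is the mean of these two. So every
rate below \eqref{eq:ex} is achievable. This exceeds the printed bound by
at least $\log\frac4{1+e}-o(1)$, about $0.1$ bit.

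\section{Conclusion}\label{sec:conclusion}
For a nomadic transmitter with a Gaussian codebook of covariance $Q$, the
CEO rate of \cite{SSS} is the best possible rate. Both halves of this
statement have short proofs from first principles. The entropy power
bounds, corrected where necessary, are relaxations of the exact answer.

\appendices
\section{Proof of Proposition \ref{prop:general}}\label{app:ach}
Let $p$ denote the $n$-letter law, conditional on $\bs H$, obtained by
using the law of the proposition independently at each time. Define
\[
f_i(\bs y_i,\bs u_i)=\frac{p(\bs u_i|\bs y_i)}{p(\bs u_i)},\qquad
\ell_\cS(\bs x,\bs u^r)=\frac{p(\bs x|\bs u_\cS)}{p(\bs x)}
\prod_{i\notin\cS}\frac{p(\bs u_i|\bs x)}{p(\bs u_i)}.
\]
The ratios are Radon--Nikodym derivatives, which exist because the
corresponding mutual informations are finite. We take versions that
integrate to at most one against their denominators, for every value of
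the conditioning variable. Fix $\delta>0$ and put
\[
\tau_i=2^{n[I(Y_i;U_i|H)+\delta]},\qquad J_i=\lceil n\tau_i\rceil,\qquad
\gamma_\cS=I(X;U_\cS|H)+\sum_{i\notin\cS}I(X;U_i|H)-\delta .
\]

\subsection{Code construction}
For each agent $i$, use the seed to draw words
$\bs u_i(1),\dots,\bs u_i(J_i)$ independently from $p(\bs u_i)$. Give each
word an independent label, uniform on $\lfloor2^{nC_i}\rfloor$ values.

\subsection{Processing at the agents}
Agent $i$ scans its words in order. It accepts a word with probability
$f_i/\tau_i$ if $f_i\le\tau_i$, and rejects it otherwise. Let $K_i$ be the
first accepted index, with $K_i=1$ if there is none. The agent sends the
label of word $K_i$.

\subsection{Decoding}
Call a message \emph{plausible} if there are words
$\bs u_1(j_1),\dots,\bs u_r(j_r)$ that carry the received labels and that,
together with the codeword of the message, satisfy
$\ell_\cS\ge2^{n\gamma_\cS}$ for all $\cS$. The destination outputs the
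plausible message if there is exactly one.

\subsection{Error analysis}
\emph{The true message is plausible.} Given $(\bs H,\bs Y_i)$, one trial
produces an accepted word in $d\bs u$ with probability
$\tau_i^{-1}\mathbf{1}\{f_i\le\tau_i\}\,p(d\bs u|\bs Y_i)$. In particular,
it succeeds with probability at most $\tau_i^{-1}$. Summing over the
position of the first success,
\[
\Pr\{\bs u_i(K_i)\in d\bs u\mid\bs H,\bs Y_i\}
\ge\sum_{j=1}^{J_i}(1-\tau_i^{-1})^{j-1}\tau_i^{-1}
\mathbf{1}\{f_i\le\tau_i\}\,p(d\bs u|\bs Y_i)
\ge(1-e^{-n})\,\mathbf{1}\{f_i\le\tau_i\}\,p(d\bs u|\bs Y_i).
\]
Given $(\bs H,\bs X,\bs Y^r)$ the agents choose independently. So the true
message is plausible with probability at least
\[
(1-e^{-n})^r\;\Pr\nolimits_p\big\{f_i\le\tau_i\text{ for all }i,\quad
\ell_\cS\ge2^{n\gamma_\cS}\text{ for all }\cS\big\},
\]
where $\Pr_p$ includes the average over $\bs H$. Under this law,
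$\log f_i$ and $\log\ell_\cS$ are sums of $n$ terms of stationary ergodic
sequences, with means $I(Y_i;U_i|H)$ and $\gamma_\cS+\delta$. By the
ergodic theorem the probability tends to one.

\emph{No other message is plausible.} Condition on $M$. Suppose that
$m'\ne M$ is plausible through the indices $j_i$, and let
$\cS=\{i:j_i=K_i\}$. We take a union bound over $\cS$, $m'$ and
$(j_i)_{i\notin\cS}$. With these fixed, two things must happen.
\begin{itemize}
\item For each $i\notin\cS$, the index $j_i$ differs from $K_i$ but has
the same label. The labels are independent of all the other variables.
Given those variables, this has probability at most
$\prod_{i\notin\cS}2^{1-nC_i}$.
\item The codeword $\bs x(m')$, the words $\bs u_i(j_i)$ for
$i\notin\cS$, and the tuple $(\bs u_i(K_i))_{i\in\cS}$ satisfy
$\ell_\cS\ge2^{n\gamma_\cS}$. Given $\bs H$ these are all independent,
with $\bs x(m')\sim p(\bs x)$ and $\bs u_i(j_i)\sim p(\bs u_i)$.
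Integrating first over the $\bs u_i(j_i)$ and then over $\bs x(m')$ gives
$\E\ell_\cS\le1$. By Markov's inequality, the event has probability at
most $2^{-n\gamma_\cS}$.
\end{itemize}
Since $J_i\le2n\tau_i$, the probability that some false message is
plausible is at most
\[
\sum_\cS2^{n(R-\gamma_\cS)}\prod_{i\notin\cS}4n\,\tau_i\,2^{-nC_i}.
\]
Now $I(Y_i;U_i|H)-I(X;U_i|H)=I(Y_i;U_i|X,H)$. So the sum tends to zero
when $(r+1)\delta$ is smaller than the gap in \eqref{eq:general}.
\hfill\IEEEQED

\section{Proof of Lemma \ref{lem:main}}\label{app:lem}
We begin with the calculation in one variable.

\begin{lem}\label{lem:scalar}
Let the real variables $\xi,w$ and the real vector $\Omega$ be centered
and jointly Gaussian. Suppose that $\E\xi^2=\E\xi w=1$, and that $w$ is
uncorrelated with $\Omega$. Then every function $U$ of $\Omega$ satisfies
\[
I(\xi;U)\le\tfrac12\log\E\big[(\E[w|\xi,U])^2\big].
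\]
\end{lem}
\begin{IEEEproof}
Write $\xi=\mu+\sigma^2w$ with $\sigma^2=1/\E w^2$. Then $w$ is
uncorrelated with $(\mu,\Omega)$, so $\sigma^2w\sim\mathcal{N}(0,\sigma^2)$
is independent of $(\mu,U)$. Given $U=u$, the density $f_u$ of $\xi$ is
therefore a mixture of normal densities of variance $\sigma^2$. It is
positive and continuous.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function, and put $g_u(x)=\Phi^{-1}\big(\int_{-\infty}^xf_u\big)$. Then
$G=g_U(\xi)$ is standard normal, and $f_u=\varphi(g_u)\,g_u'$. As $G$ and
$\xi$ have the same law,
\[
I(\xi;U)=\E\log\frac{\varphi(G)\,g_U'(\xi)}{\varphi(\xi)}
=\E\log g_U'(\xi)\le\log\E\,g_U'(\xi).
\]
Integrate by parts in $w$ with $(\mu,U)$ fixed, which is valid because
$g_u'>0$ and $\E|Gw|<\infty$. Since $G$ is a function of $(\xi,U)$, the
Cauchy--Schwarz inequality then gives
\[
\E\,g_U'(\xi)=\E[Gw]=\E\big[G\,\E[w|\xi,U]\big]
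\le\big(\E\big[(\E[w|\xi,U])^2\big]\big)^{1/2}.
\]
\end{IEEEproof}

Now write $X(k)=Q^{1/2}Z(k)$ with independent
$Z(k)\sim\mathcal{CN}(0,I_t)$, and put $a_i(k)=h_i(k)Q^{1/2}$. Then
$Y_i(k)=a_i(k)Z(k)+N_i(k)$. We may replace $\bs X$ by $\bs Z$ in
\eqref{eq:a} and \eqref{eq:b}, because $V^r$ depends on $\bs Z$ only
through $\bs X$. Define $T_i(k)$ and $q_i(k)$ by
\[
T_i(k)=\E[N_i(k)|\bs Z,V_i],\qquad
2^{-q_i(k)}=\E|N_i(k)-T_i(k)|^2=1-\E|T_i(k)|^2 .
\]

\emph{Proof of \eqref{eq:a}.} Conditioning reduces entropy, and a
circular Gaussian maximizes entropy for a given second moment. Hence
\[
\Ent(V_i|\bs Z)=\ent(\bs N_i)-\ent(\bs N_i|\bs Z,V_i)
\ge\sum_k\big[\log\pi e-\ent\big(N_i(k)-T_i(k)\big)\big]\ge\sum_kq_i(k).
\]

\emph{Proof of \eqref{eq:b}.} Fix $\cS$. For each $k$ choose an
orthonormal eigenbasis of
\[
A(k)=\sum_{i\in\cS}(1-2^{-q_i(k)})\,a_i(k)^*a_i(k).
\]
Each basis vector $d$ gives two real coordinates,
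$\sqrt2\,\mathrm{Re}\,d^*Z(k)$ and $\sqrt2\,\mathrm{Im}\,d^*Z(k)$. In all
we get $2nt$ independent standard normal coordinates of $\bs Z$. For such
a coordinate $\xi$, let $U_\xi$ consist of $V_\cS$ and all the other
coordinates. The chain rule and independence give
\begin{equation}\label{eq:chain}
I(\bs Z;V_\cS)\le\sum_\xi I(\xi;U_\xi).
\end{equation}

Fix $k$ and a basis vector $d$ with eigenvalue $\lambda$. Call its two
coordinates $\xi$ and $\xi'$, and omit $k$ from the notation. The vector
\[
\Theta=Z-\sum_{i\in\cS}a_i^*N_i
\]
satisfies $\E[\Theta Z^*]=I_t$ and $\E[\Theta Y_i^*]=a_i^*-a_i^*=0$ for
$i\in\cS$. It is independent of all the symbols at other times. By
circular symmetry, $w=\sqrt2\,\mathrm{Re}\,d^*\Theta$ has covariance one
with $\xi$, and is uncorrelated with the other coordinates and with
$\bs Y_\cS$. So Lemma~\ref{lem:scalar} applies to $(\xi,w,U_\xi)$. In the
same way it applies to $\xi'$, with $w'=\sqrt2\,\mathrm{Im}\,d^*\Theta$.
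In both cases the conditioning in that lemma is on $(\bs Z,V_\cS)$.

Given $\bs Z$, the pairs $(\bs N_i,V_i)$ are independent. Therefore
\[
\theta:=\E[d^*\Theta|\bs Z,V_\cS]=d^*Z-\sum_{i\in\cS}d^*a_i^*\,T_i .
\]
Moreover, given $\bs Z$ the $T_i$ are independent with mean zero. The
terms of $\theta$ are thus orthogonal, and
\[
\E|\theta|^2=1+\sum_{i\in\cS}|a_id|^2\,\E|T_i|^2=1+d^*Ad=1+\lambda .
\]
By Lemma~\ref{lem:scalar} and the concavity of the logarithm,
\[
I(\xi;U_\xi)+I(\xi';U_{\xi'})
\le\tfrac12\log\big(2\E(\mathrm{Re}\,\theta)^2\big)
+\tfrac12\log\big(2\E(\mathrm{Im}\,\theta)^2\big)\le\log(1+\lambda).
\]
Summing over the eigenbasis at time $k$ gives $\log\det(I_t+A(k))$, which
is $L_\cS(q(k),h(k))$ by \eqref{eq:L}. Summing over $k$ in
\eqref{eq:chain} proves \eqref{eq:b}.
\hfill\IEEEQED

\begin{thebibliography}{20}
\bibitem{SSSK} A.~Sanderovich, S.~Shamai, Y.~Steinberg, and G.~Kramer,
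``Communication via decentralized processing,'' \emph{IEEE Trans. Inform.
Theory}, vol.~54, no.~7, 2008.

\bibitem{Oohama} Y.~Oohama, ``Rate-distortion theory for Gaussian
multiterminal source coding systems with several side informations at the
decoder,'' \emph{IEEE Trans. Inform. Theory}, vol.~51, no.~7, 2005.

\bibitem{SSS} A.~Sanderovich, S.~Shamai, and Y.~Steinberg, ``Distributed
MIMO receiver - Achievable rates and upper bounds,'' arXiv:0710.0116,
2007. Journal version in \emph{IEEE Trans. Inform. Theory}, vol.~55, 2009.

\bibitem{EZCS} I.~Estella Aguerri, A.~Zaidi, G.~Caire, and S.~Shamai, ``On
the capacity of cloud radio access networks with oblivious relaying,''
\emph{IEEE Trans. Inform. Theory}, vol.~65, no.~7, 2019, arXiv:1710.09275.

\bibitem{EU} E.~Ekrem and S.~Ulukus, ``An outer bound for the vector
Gaussian CEO problem,'' \emph{IEEE Trans. Inform. Theory}, vol.~60,
no.~11, 2014, arXiv:1202.0536.

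\bibitem{ZXYC} Y.~Zhou, Y.~Xu, W.~Yu, and J.~Chen, ``On the optimal
fronthaul compression and decoding strategies for uplink cloud radio
access networks,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~12,
2016.

\bibitem{UEZ} Y.~U\u{g}ur, I.~Estella Aguerri, and A.~Zaidi, ``Vector
Gaussian CEO problem under logarithmic loss,'' arXiv:1902.09537; full
version arXiv:1811.03933.

\bibitem{CW} T.~A. Courtade and T.~Weissman, ``Multiterminal source coding
under logarithmic loss,'' \emph{IEEE Trans. Inform. Theory}, vol.~60,
no.~1, 2014.

\bibitem{DCT} A.~Dembo, T.~M. Cover, and J.~A. Thomas, ``Information
theoretic inequalities,'' \emph{IEEE Trans. Inform. Theory}, vol.~37,
no.~6, 1991.

\bibitem{TC} C.~Tian and J.~Chen, ``Remote vector Gaussian source coding
with decoder side information under mutual information and distortion
constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, no.~10, 2009.

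\bibitem{Stam} A.~J. Stam, ``Some inequalities satisfied by the quantities
of information of Fisher and Shannon,'' \emph{Information and Control},
vol.~2, 1959.

\bibitem{ALPC} E.~Aras, K.-Y. Lee, A.~Pananjady, and T.~A. Courtade, ``A
family of Bayesian Cram\'er-Rao bounds, and consequences for log-concave
priors,'' arXiv:1902.08582, 2019.

\bibitem{CE} D.~Cordero-Erausquin, ``Some applications of mass transport
to Gaussian-type inequalities,'' \emph{Arch. Ration. Mech. Anal.},
vol.~161, 2002.

\bibitem{Rioul} O.~Rioul, ``Yet another proof of the entropy power
inequality,'' \emph{IEEE Trans. Inform. Theory}, vol.~63, no.~6, 2017,
arXiv:1606.05969.

\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan,
``The communication complexity of correlation,'' \emph{IEEE Trans. Inform.
Theory}, vol.~56, no.~1, 2010.

\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for
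deriving one-shot achievability results in network information theory,''
in \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2013.

\bibitem{LA} C.~T. Li and V.~Anantharam, ``A unified framework for
one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans.
Inform. Theory}, vol.~67, no.~5, 2021, arXiv:1812.03616.

\bibitem{LAL} Y.~Liu, S.~Heidari Advary, and C.~T. Li, ``Nonasymptotic
oblivious relaying and variable-length noisy lossy source coding,''
arXiv:2501.13582, 2025.

\bibitem{ZL} J.~Zhao and C.~T. Li, ``Rejection-sampled linear codes for
lossy compression and channel simulation,'' arXiv:2506.09239, 2025.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd~ed.
Cambridge University Press, 2013, Sec.~7.8.
\end{thebibliography}
\end{document}
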